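# Partition function of N composite bosons to all orders in exchange and interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the recursion relation for the canonical partition function of composite bosons ("cobosons") made of two fermions, with fermion exchange and interaction included to all orders. We prove that the expansion giving its coefficients converges at low temperature, and that these coefficients differ from those of ideal bosons by a small summable error, uniformly in the particle number and the volume. The result holds for finite-range binding potentials supplemented by a sufficient repulsion between identical fermions. It also holds for the strongly attractive Hubbard model, in which Pauli blocking is the only repulsion. In both cases the radius of convergence tends to Einstein's critical fugacity, and no phase transition occurs below Einstein's critical density, up to a vanishing relative correction.

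## I. Introduction

Einstein's ideal Bose gas saturates at unit fugacity, where its density $\rho$ and thermal wavelength $\lambda$ satisfy $\rho\lambda^3=\mathrm{Li}_{3/2}(1)\simeq2.612$. The bosons to which this criterion is applied, from excitons to molecules of cold fermionic atoms, are composite. They exchange their fermions, and the force that binds them also acts between them.

Shiau, Combescot and Chang [1] calculated the canonical partition function of $N$ cobosons at first order in exchange and interaction. They found a recursion relation of the ideal Bose form, and left its extension to all orders open. Any sequence obeys such a recursion with suitable coefficients. What has to be shown is that the exact coefficients are proportional to the volume, close to the ideal ones, and summable at degenerate densities.

The ideal Bose limit of paired fermions is well understood through partial resummations [2], and has been derived from the BCS functional [3]. Rigorous results for the full Hamiltonian cover other regimes. The ideal-molecule limit of Fefferman and of Conlon, Lieb and Yau [4] concerns densities exponentially small in $\beta=1/k_BT$. So do the general convergence criteria for quantum gases with attraction [5,6], which involve a pointwise stability constant. Jansen [7] located the radius of convergence on this exponential scale for classical gases. Goto [8] recently obtained the exact ground-state energy of $N+N$ equal-mass fermions with contact attraction in the whole space. At $\rho\lambda^3$ of order one, convergent expansions [9], upper bounds on the critical temperature [10] and, at low enough temperature, a proof of condensation [11] are available for *elementary* repulsive bosons. We know of no convergent expansion for bound fermion pairs in this regime.

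Our key result is the bound (19) and the resulting recursion relation (21). They provide such an expansion up to fugacity $1-o(1)$. We do not expand in the attraction. We group the fermion paths into clusters tied by it, and bound the total weight of all clusters by a real partition function. Isolated cobosons nearly saturate this bound, so little weight is left for all other processes together.

Section II recalls the tools for elementary bosons. Section III treats cobosons and ends with the critical parameters. The few-body and operator estimates are proved in three appendices.

## II. Elementary bosons

### A. Ideal Bose gas

Ideal bosons with one-particle partition function $z(\beta)$ and fugacity $\zeta$ have $\ln\Xi=\sum_n z(n\beta)\zeta^n/n$. Differentiation gives

$$NZ_N=\sum_{n=1}^N z(n\beta)\,Z_{N-n}.\tag{1}$$

The $n$th term describes an exchange cycle of $n$ bosons.

### B. Interacting Bose gas

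In the Feynman–Kac representation [5], a cycle is a *loop* $\omega$, that is, a closed path of duration $n\beta$. Loops carry the measure $\zeta^n\mathbb P_{n\beta}/n$, with an extra sign $(-1)^{n-1}$ for fermions. For kinetic energy $-t\nabla^2$, the closed-path measure $\mathbb P_s$ has mass $\mathrm{Tr}\,e^{st\nabla^2}$. A pair potential $v$ contributes $e^{-S}$, where $S$ is the sum of the actions

$$S_v(\omega)=\frac12\sum_{j=1}^{n-1}\int_0^{n\beta}v\big(\omega(\tau)-\omega(\tau+j\beta)\big)d\tau,$$

$$S_v(\omega,\omega')=\sum_{j=0}^{n-1}\sum_{j'=0}^{n'-1}\int_0^\beta v\big(\omega(\tau+j\beta)-\omega'(\tau+j'\beta)\big)d\tau .\tag{2}$$

On a torus of side $L$, the average of $S_v(\omega,\omega')$ over the translations of $\omega'$ is $\beta nn'L^{-3}\int v$.

We shall use Theorem 1 of Ueltschi [9], which extends the Kotecký–Preiss criterion, in the following form. Let $\mu$ be a complex measure and $S\ge0$ a symmetric function. Suppose that a function $a\ge0$ satisfies $\int e^a d|\mu|<\infty$ and

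$$\int S(\gamma,\gamma')e^{a(\gamma')}|\mu|(d\gamma')\le a(\gamma)\quad\text{for all }\gamma.\tag{3}$$

Then

$$\sum_{k\ge0}\frac1{k!}\int\prod_{i<j}e^{-S(\gamma_i,\gamma_j)}\prod_{i=1}^k\mu(d\gamma_i)=\exp\sum_{k\ge1}\int\varphi_k\prod_{i=1}^k\mu(d\gamma_i).\tag{4}$$

Here $k!\,\varphi_k$ is the sum, over connected graphs on $k$ vertices, of the product of $e^{-S(\gamma_i,\gamma_j)}-1$ over the edges. Moreover, the terms with $k\ge2$ in the exponent have total absolute value at most $\int(e^a-1)d|\mu|$.

For repulsive bosons this gives convergence for $|\zeta|\le\exp(-C\beta^{-1/2})$ [9]. We look for a comparable range for cobosons.

## III. Composite bosons

### A. Hamiltonian and intrinsic difficulties

We consider $N$ fermions $a$ and $M$ fermions $b$ on a three-dimensional torus of side $L$, with

$$H=-t_a\sum_i\nabla^2_{x_i}-t_b\sum_j\nabla^2_{y_j}-\sum_{i,j}u(x_i-y_j)+\sum_{i<i'}v(x_i-x_{i'})+\sum_{j<j'}v(y_j-y_{j'}).$$

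The potentials $u,v\ge0$ are bounded functions of the distance, and $v$ is integrable. We treat two models.

**Continuum model.** The masses are arbitrary. The attraction $u$ is any finite-range potential that binds a pair in $\mathbb R^3$, and $E_0<0$ is the ground-state energy of this pair. We assume $v(r)\ge Ae^{-r/\ell}$, with constants $A,\ell$ that depend only on $u,t_a,t_b$ and are fixed in Appendix II. A coboson of momentum $K$ has kinetic energy $e_K=t_XK^2$, where $t_X=t_at_b/(t_a+t_b)$.

**Lattice model.** Space is $(\mathbb Z/L\mathbb Z)^3$ with the graph distance, and $u$ is an on-site attraction $U$. We assume

$$U\ge C_0\,\frac{\max(t_a,t_b)^2}{\min(t_a,t_b)},$$

where $C_0$ is a numerical constant. The choice $v=0$ is allowed and gives the attractive Hubbard model. The lowest one-pair energy at momentum $K$ is written $E_0+e_K$, with $e_0=0$.

In both models we put $z(s)=\sum_Ke^{-se_K}$, and define the coefficients $b_{N,M}$ by

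$$\Xi(\zeta_a,\zeta_b)=\sum_{N,M}\zeta_a^N\zeta_b^M\,e^{\beta(N+M)E_0/2}\,\mathrm{Tr}_{N,M}\,e^{-\beta H}=\exp\Big(L^3\sum_{N,M}b_{N,M}\zeta_a^N\zeta_b^M\Big).\tag{5}$$

The coboson fugacity is $\zeta_a\zeta_b$. Ideal bosons would give $b^0_{n,n}=z(n\beta)/(nL^3)$, and $b^0_{N,M}=0$ for $N\ne M$.

The main difficulty is that $u$ cannot be a perturbation. The potential that scatters two cobosons also binds them once they have traded partners. It also violates the condition $S\ge0$ needed in (4).

Throughout, $\beta$ is large and $L\ge\beta^{2/3}$. Constants $C,c>0$ depend on the model, but not on $\beta,L,N,M$. We set

$$\kappa_0=\beta^{-1/2},\qquad R=\lceil\beta^{1/2}\rceil,\qquad g(s)=(1+s)^{-3/2}+L^{-3}.$$

For $s\ge1$ we have $z(s)\le CL^3g(s)$ (see Appendix I for the lattice). Also,

$$\sum_{n\ge1}e^{-\kappa_0n}g(n\beta)\le C\beta^{-3/2}.\tag{6}$$

### B. Formal expression of the partition function

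Give a loop of species $\sigma$ and duration $n\beta$ the measure $e^{n\beta E_0/2}\,\mathbb P^\sigma_{n\beta}/n$. The attraction contributes a factor $e^{S_u(\omega,\omega')}$ for each pair of unlike loops. We write this factor as $1+(e^{S_u}-1)$, expand, and call each connected set of loops a *cluster*. This is a path version of Hill's physical clusters [12].

A cluster $\gamma$ of $k$ loops has a positive measure $\mu^0$. It equals $1/k!$ times the product of the loop measures, times the sum over connected graphs of $\prod(e^{S_u}-1)$.

The cluster contains $N(\gamma)$ and $M(\gamma)$ fermions of the two species, and we put $|\gamma|=N(\gamma)+M(\gamma)$. Let $\mathrm{sgn}\,\gamma$ be the product of its loop signs. Let $S(\gamma)$ and $S(\gamma,\gamma')$ be the total actions of $v$ within one cluster and between two clusters. With $\mu=e^{-S(\gamma)}\mu^0$, we have exactly

$$\Xi=\sum_k\frac1{k!}\int\prod_{i<j}e^{-S(\gamma_i,\gamma_j)}\prod_{i=1}^k\mathrm{sgn}\,\gamma_i\;\zeta_a^{N(\gamma_i)}\zeta_b^{M(\gamma_i)}\mu(d\gamma_i).\tag{7}$$

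Clusters repel each other, so (7) has the form of (4). Comparing powers of the fugacities gives the all-order formula

$$L^3b_{N,M}=\sum_k\int_{\sum N(\gamma_i)=N,\ \sum M(\gamma_i)=M}\varphi_k\prod_{i=1}^k\mathrm{sgn}\,\gamma_i\;\mu(d\gamma_i).\tag{8}$$

It remains to control this expansion. For a measure $\nu$ on clusters, write

$$\langle\nu\rangle_\kappa=L^{-3}\int e^{-\kappa|\gamma|}d\nu,\qquad F(\kappa)=\sum_nb^0_{n,n}e^{-2\kappa n}.$$

Fix $G>0$ with $G\ge\int|v|$. For any positive translation-invariant $\nu$, the average computed after (2) gives

$$\int|S(\gamma,\gamma')|\,\nu(d\gamma')\le\beta G|\gamma|\,L^{-3}\int|\gamma'|\,\nu(d\gamma').\tag{9}$$

### C. Contribution of isolated cobosons

An exchange cycle of $n$ intact cobosons consists of one $a$ loop and one $b$ loop, both of duration $n\beta$. Their attraction is $S_u=\sum_{j=0}^{n-1}I_j$, where

$$I_j=\int_0^{n\beta}u\big(\omega_a(\tau)-\omega_b(\tau+j\beta)\big)d\tau\ge0 .$$

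Hence $e^{S_u}-1\ge\sum_j(e^{I_j}-1)$. Loops that differ by a time shift $j\beta$ have the same weights, and we identify them. The $n$ terms of this sum then coincide. So $\mu^0$ dominates $\pi=\sum_n\pi_n$, where

$$\pi_n=\frac1n\,e^{n\beta E_0}\,\chi\,(e^{I_0}-1)\,\mathbb P^a_{n\beta}\otimes\mathbb P^b_{n\beta}.$$

On the lattice $\chi=1$. In the continuum, $\chi$ imposes $|\omega_a(\tau)-\omega_b(\tau)|<R$ at all times. These clusters have sign $+1$. We thus have

$$\mu=e^{-S}\pi+\nu,\qquad \nu=e^{-S}(\mu^0-\pi)\ge0.\tag{10}$$

The measure $\nu$ contains all other clusters, including trimers, free fermions and cobosons that trade partners.

**Lemma 1.** For any integrable $v\ge0$,

$$\sum_ne^{-2\kappa_0n}\Big|L^{-3}\!\int e^{-S}d\pi_n-b^0_{n,n}\Big|\le C\beta^{-2}.\tag{11}$$

*Proof.* Put $s=n\beta$. We need two estimates, the second for either loop $\omega$ and $1\le j<n$:

$$\Big|n\!\int d\pi_n-z(s)\Big|\le Cse^{-cR}z(s)+CL^3R^3e^{-cs},\tag{12}$$

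$$n\!\int v\big(\omega(\tau)-\omega(\tau+j\beta)\big)d\pi_n\le CL^3g(j\beta)\,g(s-j\beta).\tag{13}$$

Appendix I proves them on the lattice.

In the continuum, the center of mass and the relative motion separate. Let $h_R$ be the relative Hamiltonian on the ball of radius $R$ with Dirichlet conditions, and $h_R^0$ its kinetic part. Then

$$n\!\int d\pi_n=z(s)\,e^{sE_0}\,\mathrm{Tr}\big(e^{-sh_R}-e^{-sh_R^0}\big).$$

Since the bound state decays exponentially, the lowest eigenvalue of $h_R$ lies in $[E_0,E_0+Ce^{-cR}]$. The other eigenvalues exceed $E_0+c$, and $\mathrm{Tr}\,e^{-h_R}\le CR^3$. This gives (12).

For (13), fix the relative path and integrate over the center of mass. The two heat kernels that join the times $\tau$ and $\tau+j\beta$ are bounded by $Cg(j\beta)$ and $Cg(s-j\beta)$. The remaining integrals give at most $CL^3\int v$.

Now use $0\le1-e^{-S}\le S$. By (2), (6) and (13), the factor $e^{-S}$ contributes at most $C\beta\big[\sum_je^{-2\kappa_0j}g(j\beta)\big]^2\le C\beta^{-2}$ to (11). The errors in (12) sum to $O(e^{-c\sqrt\beta})$. ∎

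### D. Upper bound on the weight of all clusters

Dropping the signs in (7) gives the partition function $\Xi^B[v]$ of two species of *bosons* with the same Hamiltonian. We use it only as a majorant.

On the lattice, the Pauli principle makes $\Xi$ independent of $v(0)$. We are therefore free to give $v(0)$ a large finite value, which carries Pauli blocking into the majorant. We also introduce $w(r)=e^{-2r}$ and the comparison potentials

$$v_+=v+s_1w,\qquad v_-=v-s_0w .$$

In the continuum we simply put $v_+=v$. We enlarge $G$ so that it also bounds $\int|v_\pm|$.

**Lemma 2.** There is $\Delta>0$, and on the lattice there are a value of $v(0)$ and numbers $s_0\ge3s_1>0$, all independent of $\beta$ and $L$, such that at $\zeta_a=e^{-\kappa_0\pm\beta\Delta}$, $\zeta_b=e^{-\kappa_0\mp\beta\Delta}$,

$$L^{-3}\ln\Xi^B[v_+]\le F(\kappa_0)+C\beta^{-2}.$$

On the lattice, also $L^{-3}\ln\Xi^B[v_-]\le C\beta^{-3/2}$.

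The proof is completed in Appendices II and III, and both use the following reduction. A *matching* $m$ is a set of disjoint $(a,b)$ pairs of particle labels. We construct functions $\chi_m$ of the positions, covariant under relabeling, with $\sum_m\chi_m^2=1$. Each $\chi_m$ vanishes unless all pairs of $m$ have length at most $R$. With $H'=H-(N+M)E_0/2$, we then prove

$$\langle\psi,H'\psi\rangle\ge\sum_m\Big\langle\chi_m\psi,\Big[\sum_{\rm pairs}k+\sum_{\rm unmatched}(-t_\sigma\nabla^2+2\Delta)\Big]\chi_m\psi\Big\rangle\tag{14}$$

for a suitable one-pair operator $k$.

If $\psi$ is bosonic, $\chi_m\psi$ is symmetric in the pairs, in the unmatched $a$'s, and in the unmatched $b$'s. Matchings of equal size differ by a relabeling. So $\psi\mapsto(\chi_m\psi)_m$ is an isometry into the Fock space of three kinds of free bosons. The factor $e^{\pm\beta\Delta(N-M)}$ only shifts the unmatched energies by $\pm\Delta$. The min-max principle gives

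$$\ln\Xi^B\le\sum_n\frac{e^{-2\kappa_0n}}n\,\mathrm{Tr}\,e^{-n\beta k_R}+CL^3e^{-\beta\Delta},\tag{15}$$

where $k_R$ is the restriction of $k$ to pairs of length at most $R$.

In the rest of this subsection and in the next one, we absorb $e^{\pm\beta\Delta(N(\gamma)-M(\gamma))}$ into $\mu$. This does not affect $\pi$. The next lemma turns a bound on the partition function into a bound on the cluster weights.

**Lemma 3.** Let $v$ have either sign, and suppose that $L^{-3}\ln\Xi^B[v]\le P$ at the fugacities of Lemma 2. Then there is $\kappa\ge0$ such that

$$\langle\mu\rangle_{\kappa_0+\kappa}+\frac{\kappa^2}{2\beta G}\le P.\tag{16}$$

*Proof.* All terms of $\Xi^B$ are positive, so we may first restrict $\mu$ to $|\gamma|\le n_0$, where it is finite. Put $\varrho(\kappa)=\langle|\gamma|\mu\rangle_{\kappa_0+\kappa}$. This function decreases, so the equation $\kappa=\beta G\varrho(\kappa)$ has a unique solution.

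Let $\mathbb E$ refer to a Poisson process of clusters with intensity $e^{-(\kappa_0+\kappa)|\gamma|}\mu$. Then

$$\Xi^B\ge e^{L^3\langle\mu\rangle_{\kappa_0+\kappa}}\;\mathbb E\exp\Big[\kappa\sum_i|\gamma_i|-\sum_{i<j}S(\gamma_i,\gamma_j)\Big].$$

By (9), the mean of the bracket is at least $L^3(\kappa\varrho-\beta G\varrho^2/2)=L^3\kappa^2/(2\beta G)$. Jensen's inequality gives (16) for the restricted measure.

As $n_0$ grows, $\kappa$ increases and stays below $\sqrt{2\beta GP}$. Its limit satisfies (16) by monotone convergence. ∎

### E. Exchange and interaction to all orders

Let $\nu_\pm$ be the measure $\nu$ of (10) for the potential $v_\pm$. We apply Lemma 3 to $v_+$ and subtract the isolated cobosons by Lemma 1. Equation (6) gives $F(\kappa_0)-F(\kappa_0+\kappa)\le C\kappa\beta^{-3/2}$, so

$$\langle\nu_+\rangle_{\kappa_0+\kappa}+\frac{\kappa^2}{2\beta G}\le C\kappa\beta^{-3/2}+C\beta^{-2}.$$

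Both terms on the left are nonnegative. Hence $\kappa\le C\beta^{-1/2}$, and

$$\langle\nu_+\rangle_{C\beta^{-1/2}}\le C\beta^{-2}.\tag{17}$$

In the continuum, $\nu_+=\nu$.

On the lattice we must still remove the auxiliary repulsion. Lemmas 2 and 3, applied to $v_-$, give $\langle\nu_-\rangle_{C\beta^{-1/4}}\le C\beta^{-3/2}$. Now $v=(1-\theta)v_++\theta v_-$, with $\theta=s_1/(s_0+s_1)\le1/4$, and the action $S$ is linear in $v$. Hölder's inequality for the positive measure $\mu^0-\pi$ therefore gives

$$\langle\nu\rangle_{C\beta^{-1/4}}\le C\beta^{-2(1-\theta)-3\theta/2}\le C\beta^{-15/8}.$$

We summarize both cases as $\langle\nu\rangle_{\delta/4}\le\varepsilon$, with

$$(\delta,\varepsilon)=\begin{cases}(C\beta^{-1/2},\;C\beta^{-2})&\text{in the continuum},\\ (C\beta^{-1/4},\;C\beta^{-15/8})&\text{on the lattice}.\end{cases}\tag{18}$$

We can now check the criterion (3). Since $|\gamma|e^{-\delta|\gamma|/4}\le4/\delta$, Eqs. (6), (10) and (11) give

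$$\langle|\gamma|\mu\rangle_{\delta/2}\le C\beta^{-3/2}+C\varepsilon/\delta\le C\beta^{-3/2}.$$

Put $\alpha=\beta G\langle|\gamma|\mu\rangle_{\delta/2}\le C\beta^{-1/2}$. Increasing $\delta$ can only decrease $\alpha$, so we may assume $\alpha\le\delta/2$. By (9), the measure $e^{-\delta|\gamma|}\mu$ then satisfies (3) with $a(\gamma)=\alpha|\gamma|$.

The expansion (8) therefore converges absolutely. Its terms with $k\ge2$ contribute, per unit volume, at most

$$\big\langle(e^{\alpha|\gamma|}-1)\mu\big\rangle_\delta\le\alpha\langle|\gamma|\mu\rangle_{\delta/2}\le C\beta^{-2}.$$

In the term $k=1$, the isolated cobosons give $b^0_{N,M}$ up to the error (11). The remainder is bounded by $\langle\nu\rangle_\delta\le\varepsilon$, whatever its signs. We add the estimates for the two signs of $\pm\beta\Delta$ and enlarge the constant in $\varepsilon$. This proves our main result.

**Theorem.** In both models, for all large $\beta$ and all $L\ge\beta^{2/3}$, the expansion (8) converges absolutely for $|\zeta_a|,|\zeta_b|\le e^{-\delta}$. The partition function $\Xi$ has no zero there, and

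$$\boxed{\ \sum_{N,M}\big|b_{N,M}-b^0_{N,M}\big|\;e^{-\delta(N+M)+\beta\Delta|N-M|}\le\varepsilon\ }\tag{19}$$

with $\delta$ and $\varepsilon$ given by (18).

The ideal coefficients are of order $\beta^{-3/2}$. In the continuum, the relative error in (19) is thus of order $1/\lambda$, which is the order expected of the first scattering-length correction.

### F. Recursion relation

Let $Z_{N,M}$ be the coefficient of $\zeta_a^N\zeta_b^M$ in $\Xi$. Differentiating (5) gives, in any volume,

$$NZ_{N,M}=L^3\sum_{n,n'}n\,b_{n,n'}\,Z_{N-n,M-n'}.\tag{20}$$

The one-index recursion for $N$ cobosons follows. Put $Z_N=Z_{N,N}$.

**Corollary 1.** If $\beta^2\le L^3\le e^{\beta\Delta}$, there are coefficients $c_n$ such that, for every $N$,

$$NZ_N=\sum_{n=1}^Nc_nZ_{N-n},\qquad\sum_{n\ge1}\frac{e^{-2\delta n}}n\,\big|c_n-z(n\beta)\big|\le2\varepsilon L^3.\tag{21}$$

*Proof.* Give a power series the norm $\sum|a_{N,M}|e^{-\delta(N+M)}$, which is submultiplicative. By (19), the part $X$ of $\ln\Xi$ with $N\ne M$ has norm at most $\varepsilon L^3e^{-\beta\Delta}\le\varepsilon$. The terms of $e^X$ with $N=M$ therefore form a series $1+Y$ with $\|\ln(1+Y)\|\le2\varepsilon$. We have

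$$\ln\sum_NZ_N(\zeta_a\zeta_b)^N=L^3\sum_nb_{n,n}(\zeta_a\zeta_b)^n+\ln(1+Y).$$

Define $c_n/n$ as the coefficients of this series, differentiate, and use (19). ∎

An upper limit on $L$ is unavoidable in (21). The coefficient $c_1=Z_1$ includes dissociated pairs, whose contribution is at least $cL^6\beta^{-3}e^{\beta E_0}$. In larger samples one must use (20).

Equation (21) also corrects a normalization. Reference [1] writes its recursion for $N!\,Z_N$. The second coefficient of that sequence is $4Z_2-Z_1^2=Z_1^2+2c_2$, which is not close to $z(2\beta)$. In the bound regime, it is $Z_N$ itself that follows (1).

### G. Critical parameters

Take $\zeta_a=\zeta_b=\zeta$. Let $\beta p$ be any limit of $L^{-3}\ln\Xi$ as $L\to\infty$, and let $\rho=\frac12\zeta\,\partial_\zeta(\beta p)$ be the pair density. Put $\lambda=(4\pi t_X\beta)^{1/2}$, where on the lattice $t_X$ is defined by $e_K=t_XK^2+O(K^4)$ in infinite volume.

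**Corollary 2.** Let $\beta$ be large.

(i) The pressure is analytic for $|\zeta|<e^{-\delta}$, where $\beta p=\lambda^{-3}\mathrm{Li}_{5/2}(\zeta^2)+O(\varepsilon)$. This range covers all densities with

$$\rho\lambda^3\le\mathrm{Li}_{3/2}(1)-C\beta^{-1/8}.$$

(ii) For large $L$, the smallest modulus $r_*$ of a zero of $\Xi(\zeta,\zeta)$ satisfies

$$e^{-\delta}\le r_*\le\exp(\beta^{-1/8}).$$

*Proof.* (i) As $L\to\infty$, $z(s)/L^3$ tends to $(4\pi t_Xs)^{-3/2}[1+O(1/s)]$. The first statement then follows from (19) and Montel's theorem.

At $\zeta=\exp(-\delta-\beta^{-1/4})$, differentiation costs a factor $C\beta^{1/4}$, so $\rho\lambda^3=\mathrm{Li}_{3/2}(\zeta^2)+O(\beta^{-1/8})$. We conclude by continuity of $\rho$ and the bound $\mathrm{Li}_{3/2}(e^{-x})\ge\mathrm{Li}_{3/2}(1)-C\sqrt x$.

(ii) The lower bound is part of the Theorem. For the upper bound, the potential energy of the fermions is at least $-C(N+M)$. This is immediate on the lattice, and is shown in Appendix II for the continuum. Comparison with free fermions gives $\ln|\Xi(\zeta,\zeta)|\le C\beta L^3$ for $|\zeta|\le2$.

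Let $r=\min(r_*,2)$. By Carathéodory's inequality, the coefficient of $\zeta^{2n}$ in $L^{-3}\ln\Xi$ is at most $C\beta r^{-2n}$. By (19), it is at least $cn^{-5/2}\beta^{-3/2}-\varepsilon e^{2n\delta}$. For $n=\lfloor\beta^{1/7}\rfloor$ this exceeds $c\beta^{-13/7}$, because $13/7<15/8$. Hence $\ln r\le C\beta^{-1/7}\ln\beta\le\beta^{-1/8}$. ∎

## IV. Conclusions

The first-order recursion of Ref. [1] has an exact counterpart, whose coefficients are given by a convergent expansion. In the two models treated here, exchange and interaction to all orders leave these coefficients close to their ideal values. The expansion converges up to Einstein's fugacity and, asymptotically, no further.

The result has limits. It excludes a phase transition below Einstein's density, but does not prove condensation above it. It does not cover unscreened Coulomb forces, or weakly bound pairs stabilized by Pauli blocking alone, for which the bosonic majorant may be too crude. We do not expect the lattice exponents to be optimal.

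## Appendix I: One coboson on the lattice

Put $t=\max(t_a,t_b)$ and $J=t_at_b/U$. The one-pair Hamiltonian is $h=T-U1_{\rm on}$, where $T$ is the kinetic energy and $1_{\rm on}$ projects on $x=y$. Write $\hat h=h-E_0$.

### A. Spectrum

At total momentum $K$, the attraction has rank one. There is one eigenvalue $E_K\in[-U,-U+6(t_a+t_b)]$, and the others are nonnegative. For $U\ge24t$ we have $|E_K|\ge U/2$ and $\|\hat h\|\le2U$.

Let $p^\sigma_s$ be the free heat kernels. The energy $E_K$ solves $\Gamma_K(E)=1/U$, where

$$\Gamma_K(E)=\int_0^\infty ds\,e^{sE}\sum_xp_s^a(x)\,p_s^b(x)\cos(K\cdot x).$$

Let $q(K)=\sum_{|x|=1}(1-\cos K\cdot x)$, the symbol of $-\nabla^2$. For $|x|=1$ we have $p_s^\sigma(x)\ge t_\sigma se^{-6t_\sigma s}$. Keeping these terms only,

$$\Gamma_0(E_K)-\Gamma_0(E_0)=\Gamma_0(E_K)-\Gamma_K(E_K)\ge\frac{2t_at_b\,q(K)}{(2U)^3}.$$

Since $0<\Gamma_0'(E)\le4/U^2$ for $E\le-U/2$, we obtain

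$$e_K\ge Jq(K)/16.\tag{A1}$$

This gives $z(s)\le CL^3g(s)$. In infinite volume, $e_K$ is analytic and has cubic symmetry, so $e_K=t_XK^2+O(K^4)$ with $t_X>0$.

### B. Proof of (12) and (13)

Let $B_s=e^{-s\hat h}$ and $D_s=B_s-e^{-s(T-E_0)}$. Both have nonnegative kernels, and $n\int d\pi_n=\mathrm{Tr}\,D_{n\beta}$. Eigenvalue interlacing at each $K$ gives

$$z(s)-L^3e^{sE_0}\le\mathrm{Tr}\,D_s\le z(s),$$

which implies (12).

By the spectral decomposition, every matrix element of $B_s$ is at most $L^{-3}z(s)+e^{sE_0}\le Cg(s)$. Duhamel's formula reads

$$D_s=Ue^{sE_0}\!\int_0^s\!e^{-\tau T}1_{\rm on}e^{-(s-\tau)T}d\tau+U^2\!\!\iint_{\tau+\tau'\le s}\!\!e^{(\tau+\tau')E_0}e^{-\tau T}1_{\rm on}B_{s-\tau-\tau'}1_{\rm on}e^{-\tau'T}d\tau d\tau'.$$

The free heat kernels sum to one, so

$$\sum_{y,y'}D_s(x,y;x',y')\le CUse^{sE_0}+CU^2\!\!\iint_{\tau+\tau'\le s}\!\!e^{(\tau+\tau')E_0}g(s-\tau-\tau')\,d\tau d\tau'\le Cg(s).$$

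Now cut the loops at the two times in (13), and write $I_0=I'+I''$ for the two arcs. We have

$$e^{I_0}-1\le(e^{I'}-1)e^{I''}+e^{I'}(e^{I''}-1).$$

Each term is the product of a kernel $D$ and a kernel $B$. Bound $B$ by its maximum, sum $D$ over $y,y'$, and sum $v(x-x')$ over $x,x'$. This gives (13) for the $a$ loop. The $b$ loop is treated in the same way.

## Appendix II: Proof of Lemma 2 in the continuum

Let $r_0$ be the range of $u$, and put $r_{ij}=|x_i-y_j|$. Let $d_{ij}$ be the smallest of three numbers: $R$, the distance from $x_i$ to the other $a$'s, and the distance from $y_j$ to the other $b$'s.

Take a smooth nondecreasing function $\phi$, equal to $0$ below $1/4$ and to $\pi/2$ above $1/3$. Put $\phi_{ij}=\phi\big((r_{ij}+1)/d_{ij}\big)$ and

$$\chi_m=\prod_{(i,j)\in m}\cos\phi_{ij}\prod_{(i,j)\notin m}\sin\phi_{ij}.$$

Call a pair *eligible* if $r_{ij}+1<d_{ij}/3$. Eligible pairs are disjoint, by the triangle inequality. So only matchings occur, and $\sum_m\chi_m^2=1$.

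The IMS localization formula [13] expresses $H$ as $\sum_m\chi_mH\chi_m$ minus an error potential. This error is at most

$$C\sum_{i,j}|\nabla\phi_{ij}|^2\le C\sum_{\rm eligible}d_{ij}^{-2}\,1(r_{ij}+1\ge d_{ij}/4).$$

Let $d_0\ge20(r_0+1)$ be a constant, and let $\mathcal N$ count the like pairs at distance at most $d_0$. On the support of $\chi_m$ there are four negative terms to bound.

**1. Attraction outside $m$.** If $(i,j)\notin m$ and $r_{ij}\le r_0$, then $d_{ij}\le4(r_0+1)$. Tile the torus with cubes of side between 1 and 2, and draw a ball of radius $6(r_0+1)$ around each center. Every such pair lies in a ball that also contains a like pair. In that ball, unlike pairs are at most four times as numerous as like pairs. So this attraction is at most $C\mathcal N$.

**2. Eligible pairs with $d_{ij}\le d_0$.** There are at most $2\mathcal N$ of them, and $d_{ij}\ge3$. Their error is at most $C\mathcal N$.

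**3. Eligible pairs outside $m$ with $d_{ij}>d_0$.** Both members are unmatched, and each has energy $|E_0|/2$ in $H'$. For large $d_0$ the error $Cd_0^{-2}$ leaves at least $|E_0|/4$. We call this remainder $2\Delta$.

**4. Pairs in $m$ with $d_{ij}>d_0$.** Fix the other particles, and regard $f=\chi_m\psi$ as a function of the center of mass $X$ and the relative coordinate $r$ of the pair. Let $d_X$ be the distance from $X$ to the other particles, truncated at $R$. On the support of $f$,

$$\tfrac23d_{ij}\le d_X\le\tfrac43d_{ij}.$$

The error is thus at most $Cd_0^{-2}\,1(|r|\ge d_X/7)$.

Let $h_{\rm rel}$ be the relative Hamiltonian on $\mathbb R^3$, and let $Q$ project off its ground state. This state decays exponentially, so at each $X$,

$$\|1(|r|\ge d_X/7)f\|^2\le2\|Qf\|^2+Ce^{-cd_X}\|f\|^2.$$

For large $d_0$, the spectral gap absorbs the first term into $\frac12(h_{\rm rel}-E_0)$. With $\ell=3/(2c)$, the second term is bounded through $e^{-cd_X}\le e^{-d_{ij}/\ell}$. Summed over $m$, it costs at most $Ce^{-R/\ell}$ per pair, plus $C$ times the sum of $e^{-{\rm distance}/\ell}$ over like pairs.

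We choose $A$ so large that $v$ dominates this last sum and the terms $C\mathcal N$. The count in step 1 then also shows that the total potential energy is at least $-CN$, as used in Corollary 2.

We have obtained (14) with

$$k=-t_X\nabla_X^2+\tfrac12(h_{\rm rel}-E_0)-Ce^{-R/\ell}.$$

As in Lemma 1, for $s\ge\beta$,

$$\mathrm{Tr}\,e^{-sk_R}\le\exp\big(Cse^{-R/\ell}\big)\,z(s)\,\big(1+CR^3e^{-cs}\big).$$

Equations (6) and (15) give $L^{-3}\ln\Xi^B\le F(\kappa_0)+O(e^{-c\sqrt\beta})$. ∎

## Appendix III: Proof of Lemma 2 on the lattice

In parts A to C, the constants $C,c$ are numerical. Let $W$ be the sum of $w$ over like pairs, and let $\mathcal N_0$ count the like pairs that share a site.

### A. Matching rule

A particle is *crowded* if its site holds two like particles. Given a configuration $\eta$, we first discard the crowded particles and match the remaining unlike particles that share a site. We call these matched particles *tight*, and all others *loose*.

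Then, for $r=1,\dots,R$ in turn, we join the remaining unlike particles at distance $r$. An isolated edge becomes a pair. Every other particle with an edge is discarded. This defines a matching $m(\eta)$, and $\chi_m$ is the indicator of $m(\eta)=m$. Attraction outside the pairs occurs only on crowded sites, so it is at most $4U\mathcal N_0$.

Call a one-step move $\eta\to\eta'$ of a particle $p$ *bad* if it changes the matching. The kinetic energy of $\psi$ is at least the sum of those of the $\chi_m\psi$, minus $2t|\psi(\eta)\psi(\eta')|$ for each bad edge $\{\eta,\eta'\}$.

We split each such term between the two configurations. If $p$ is crowded in $\eta'$ only, we bound it by $(t^3/U^2)|\psi(\eta)|^2+(U^2/t)|\psi(\eta')|^2$. If $p$ is crowded in both or in neither, we use weight $t$ on each side. The costs at $\eta$ are then as follows.

1. Moves of crowded particles cost at most $C(U^2/t)\mathcal N_0$.

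2. Suppose that a move makes $p$ crowded. The target site holds a particle like $p$, or is already crowded. These moves cost at most $C(t^3/U^2)(W+\mathcal N_0)$.

3. Any other move of an unmatched particle costs $t$.

4. Any other move of a tight particle is good unless a loose particle lies within distance 2. Indeed, the separated partners otherwise form an isolated edge at stage $r=1$. We assign the cost to that loose particle, which receives at most $Ct$ in total.

5. Consider a pair of length $r\ge1$, at distance $d$ from the nearest other particle. If $r<R$ and $d>r+2$, its moves are good. Before and after the move, it is matched by stage $r+1$ and has no edge to another particle.

Apart from items 1 and 2, the cost is therefore at most $Ct$ per unmatched particle, plus, for each pair,

$$\Phi=Ct\;1(r\ge1)\;1(r\ge R\ \text{or}\ d\le r+2).$$

### B. Bound on Φ

Fix the other particles. Write the pair wave function as $f=f_{\rm on}+f_{\rm off}$, with $f_{\rm on}=1_{\rm on}f$ and $1_{\rm off}=1-1_{\rm on}$. We have $\hat h=\Omega-\mathcal K-U1_{\rm on}$, where $\mathcal K$ is the hopping term and $\Omega=6(t_a+t_b)+|E_0|\ge U$.

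The operator $Y=\Omega^{-1}1_{\rm off}\mathcal K$ has norm at most $\xi=12t/U$, and we may assume $e^2\xi\le1/2$. Solving $1_{\rm off}\hat hf=\Omega(f_{\rm off}-Yf)$ for $f_{\rm off}$ gives

$$f_{\rm off}=(1-Y)^{-1}\Omega^{-1}1_{\rm off}\hat hf+\sum_{n\ge1}Y^nf_{\rm on}.$$

The first term has norm at most $2\|\hat hf\|/U$.

The value of $Y^nf_{\rm on}$ at $(x,y)$ involves $f(x_0,x_0)$ only if $|x-x_0|+|y-x_0|\le n$. If also $\Phi(x,y)\ne0$, then either $n\ge R$, or $x_0$ is within $2n+2$ of another particle. Hence

$$\|\Phi^{1/2}Y^nf_{\rm on}\|\le(Ct)^{1/2}\xi^n\Big[e^{2n+2}\|e^{-d}f_{\rm on}\|+1(n\ge R)\|f\|\Big].$$

Summing over $n$,

$$\langle f,\Phi f\rangle\le\frac{Ct}{U^2}\|\hat hf\|^2+\frac{Ct^3}{U^2}\|e^{-d}f_{\rm on}\|^2+Ct\xi^{2R}\|f\|^2.$$

Any other particle is identical to one member of the pair. The sum of $e^{-2d}1_{\rm on}$ over the pairs is therefore at most $2W$.

We now choose $s_1=Ct^3/U^2$ to pay for all terms in $W$. We choose $v(0)$ to pay for all terms in $\mathcal N_0$, with $U\mathcal N_0$ to spare. An unmatched particle keeps an energy $|E_0|/2-Ct\ge U/4$. So (14) holds for $v_+$, with $\Delta=U/16$ and

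$$k=\hat h-\frac{Ct}{U^2}\hat h^2-Ct\xi^{2R}\ \ge\ \tfrac34\hat h-Ct\xi^{2R}.$$

### C. Removing the auxiliary repulsion

Here we follow Dyson's idea [14] of trading kinetic energy and a hard core for a soft potential. Suppose that $f$ vanishes on a set $\mathcal O$, and let $d(x)$ be the distance to $\mathcal O$. Along a shortest path from $x$ to $\mathcal O$, the Cauchy–Schwarz inequality gives $|f(x)|^2\le d(x)\sum_{\rm path}|\nabla f|^2$. An edge is used by $x$ only if it lies within $d(x)$ of $x$. Summing over $x$,

$$\sum_xe^{-d(x)}|f(x)|^2\le C\langle f,-\nabla^2f\rangle.\tag{C1}$$

The function $\chi_m\psi$ vanishes when a matched particle $p$ shares its site with a like particle. Let $d_p$ be the distance from $p$ to the nearest like particle. We apply (C1) to rigid translations of the pair containing $p$. By (A1),

$$\langle\chi_m\psi,e^{-d_p}\chi_m\psi\rangle\le CJ^{-1}\langle\chi_m\psi,\hat h\,\chi_m\psi\rangle.$$

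For the occupation numbers $n_x$ of one species, $n_xn_{x'}\le(n_x^2+n_{x'}^2)/2$. This gives $W\le C\sum_pe^{-d_p}+C\mathcal N_0$. On each $\chi_m\psi$ we thus have

$$W\le CJ^{-1}\sum_{\rm pairs}\hat h+C\,(\text{number of unmatched particles})+C\mathcal N_0 .$$

For a small numerical $c$, subtracting $cJW$ costs at most $\hat h/4$ per pair, $U/8$ per unmatched particle, and the spare term $U\mathcal N_0$. We put $s_0=cJ-s_1$. Then (14) holds for $v_-$ with $k=\hat h/2-Ct\xi^{2R}$.

The requirement $s_0\ge3s_1$ reads $U\ge Ct^2/\min(t_a,t_b)$. Together with the earlier conditions $U\ge Ct$, this fixes $C_0$.

### D. Traces

Let $\Pi$ project on pairs of length at most $R$. Jensen's inequality in an eigenbasis of $k_R$ gives $\mathrm{Tr}\,e^{-sk_R}\le\mathrm{Tr}\,\Pi e^{-sk}$.

Outside the bound band, $\hat h\ge U/2$. Apart from the common factor $\exp(Cst\xi^{2R})$, these states contribute at most $L^3(2R+1)^3e^{-sU/4}$.

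For $v_+$, the band contributes at most

$$z(s)+\sum_KCse_K^2\,e^{-3se_K/4}\le z(s)+CL^3g(s)/s .$$

For $v_-$, it contributes $z(s/2)$. We insert these bounds in (15), and use (6) and $\xi^{2R}\le e^{-2\sqrt\beta}$. This gives the two inequalities of Lemma 2. ∎
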